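\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\he}{ht}
\DeclareMathOperator{\nf}{nf}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bS}{\mathbb S}
\newcommand{\mm}{\mathfrak m}
\newcommand{\low}{\mathrm{low}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}

\title{Weighted HOM-Problem for Fields and Noetherian Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a weighted tree automaton and a nondeleting, nonerasing tree homomorphism, the weighted HOM-problem is to determine whether the image of the recognized weighted tree language is regular. Algorithms were known for nonnegative integer weights and, if the homomorphism is tetris-free, for fields. In this paper, the problem is shown to be decidable, with no further condition on the input, over every computable subsemiring of a commutative Noetherian ring. This covers the integers and all computable fields. In contrast, the problem is undecidable over the tropical semiring and over a suitable computable commutative ring.
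\end{abstract}

\section{Introduction}

Weighted automata~\cite{Sch61} compute a value in a semiring for each input word, and their theory is especially rich when the semiring is a field. Linear algebra then characterizes the recognizable functions and decides the equivalence of automata. Both facts survive the passage from words to trees~\cite{BR82,BL83,Sei90}. The resulting weighted tree automata (WTA) and their \emph{regular} weighted tree languages are surveyed in~\cite{FV09}.

One closure property does not survive this passage. A tree homomorphism may copy a subtree, and no finite-state device can compare copies of unbounded size. The image of a regular tree language can therefore fail to be regular~\cite{GS84}, and the HOM-problem is to find out whether it does. \textsc{Godoy}, \textsc{Gim\'enez}, \textsc{Ramos}, and \textsc{\`Alvarez}~\cite{GGRA10,GG13} solved the unweighted problem by means of automata with subtree constraints. Its exact complexity is EXPTIME~\cite{CGGR16}.

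For the weighted problem, \textsc{Maletti} and \textsc{N\'asz}~\cite{MN23} supplied a grammar model (WTGh) that represents the images. \textsc{Maletti}, \textsc{N\'asz}, and \textsc{Paul}~\cite{MNP24} then gave a polynomial-time algorithm over~$\N$. They showed that the image is nonregular exactly if its trim WTGh can copy a large subtree. Two further results of \textsc{N\'asz} assume that the homomorphism is \emph{tetris-free}, which means that trees with the same image have the same shape and that their corresponding symbols have the same image. Under this assumption, the problem is decidable over zero-sum free semirings for suitably unambiguous automata~\cite{Nas23a}, and over fields for all automata~\cite{Nas23b}. The last result is the closest to ours. To our knowledge, arbitrary homomorphisms have not been handled over any field, nor over~$\Z$. The obstacle is that derivations which cut a tree into different pieces can cancel each other.

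We remove the restriction on the homomorphism and enlarge the class of weights. The weighted HOM-problem is decidable over every computable subsemiring of a commutative Noetherian ring (Theorem~\ref{thm:main}), for instance over $\Z$, $\Z/m\Z$, and all computable fields. A WTA for a regular image can be constructed, and equality of two images is decidable as well. The statement becomes false for arbitrary computable commutative semirings, and even for arbitrary computable commutative rings (Theorem~\ref{thm:undec}). Our procedure uses an elementary number of semiring operations. We do not obtain polynomial time, so over~$\N$ the algorithm of~\cite{MNP24} remains preferable. A deterministic polynomial-time algorithm over~$\Q$ would derandomize arithmetic circuit identity testing (Proposition~\ref{prop:acit}).

As in~\cite{GG13,MNP24}, we compare a WTGh with a constraint-free approximation, its \emph{linearization}, although we need a different cut-off. Our main tool is a normal form over fields. A dimension count in the tradition of~\cite{Sch61,Sei90} identifies the combinations of states that can be rewritten with shallow patterns, much as \textsc{Cohn}'s weak algorithm~\cite{Coh06} lowers degrees in free algebras. The core of the proof is that nothing cancels once all these rewritings have been made (Lemma~\ref{lm:isolate}). This bounds the height of a smallest tree with nonzero weight and the number of states needed for a regular image. Both bounds are then lifted from fields to rings along a composition series.

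\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$. All semirings and rings are commutative and have a unit. A semiring is \emph{computable} if its operations are computable and its equality is decidable. A function on~$\N$ is \emph{elementary} if it can be computed in time bounded by a tower of exponentials of fixed height.

\subsection*{Trees, Patterns, and Contexts}

Let $\Sigma$ be a ranked alphabet and $X$ an infinite set of variables. The terms over $\Sigma$ and~$X$ are called \emph{patterns}. Positions are words of positive integers, and the \emph{depth} of a position is its length. We write $\ell|_v$ for the subtree of~$\ell$ at~$v$ and $\he(\ell)$ for the \emph{height} of~$\ell$, the largest depth of a position. A position is \emph{below} each of its prefixes. Two positions are \emph{parallel} if neither is below the other.

A pattern is \emph{proper} if it is not a variable, \emph{linear} if no variable occurs twice in it, and \emph{ground} if it has no variables. It has \emph{variable depth at most~$j$} if all occurrences of variables have depth at most~$j$. The ground patterns are the \emph{trees}. They form the set $T=T_\Sigma$, and $T_{\le m}$ contains those of height at most~$m$. If $\ell$ has the variables $x_1,\dots,x_e$, then $\ell[t_1,\dots,t_e]$ results from replacing every occurrence of each~$x_i$ by~$t_i$. We say that $\ell$ \emph{matches} this tree. A \emph{context} is a pattern with exactly one occurrence of a variable.

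\subsection*{Tree Homomorphisms and Weighted Tree Grammars}

A \emph{weighted tree language} over a semiring~$\bS$ is a map $A\colon T\to\bS$. A nondeleting, nonerasing \emph{tree homomorphism} $h\colon T_\Gamma\to T_\Sigma$ assigns to each $\gamma\in\Gamma$ of rank~$r$ a proper pattern~$h(\gamma)$ whose variables are exactly $x_1,\dots,x_r$. It acts by $h(\gamma(t_1,\dots,t_r))=h(\gamma)[h(t_1),\dots,h(t_r)]$. Preimages are finite, so each $A\colon T_\Gamma\to\bS$ has an \emph{image} $h_A(t)=\sum_{s\in h^{-1}(t)}A(s)$.

We write WTGh as systems of equations. Let $Q$ be a finite set of states and $V=\bS^Q$, with $Q$ as its standard basis. A \emph{monomial} $\ell\langle q_1,\dots,q_e\rangle$ is a pattern~$\ell$ together with a state for each of its $e$~variables, taken up to renaming of variables. Subtrees of one pattern are always compared literally. An \emph{expression} is a finite formal $\bS$-linear combination of monomials. By multilinear expansion, variables may also carry vectors from~$V$. We regard $a\in V$ as the expression $x\langle a\rangle$, and a tree as a monomial without states. The \emph{patterns of} an expression are those of its monomials with nonzero coefficient. An expression is proper, ground, of height at most~$m$, and so on, if all its patterns are.

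\begin{definition}
A \emph{WTGh} is a tuple $G=(Q,\Sigma,F,\rho)$, where $F\in V$ is the vector of \emph{final weights} and $\rho$ assigns a proper expression to each state. Its \emph{size}~$\|G\|$ is the maximum of $2$, $|Q|$, $|\Sigma|$, the ranks of the symbols, and the heights of the expressions~$\rho(q)$.
\end{definition}

This is the model of~\cite{MN23,MNP24}, with repeated variables in place of equality constraints and the sink state. We extend $\rho$ linearly to~$V$. For weighted tree languages $A_1,\dots,A_e$, let $\ell(A_1,\dots,A_e)$ map $\ell[t_1,\dots,t_e]$ to $\prod_iA_i(t_i)$, and map all trees not matched by~$\ell$ to~$0$. The semantics of expressions is linear and determined by
\begin{equation}\label{eq:sem}
\sem{\ell\langle q_1,\dots,q_e\rangle}=\ell(\sem{q_1},\dots,\sem{q_e}),\qquad \sem q=\sem{\rho(q)}.
\end{equation}
Since $\rho(q)$ is proper, this is a recursion on the height of the argument. The WTGh generates $\sem G=\sem F$. Disjoint unions yield WTGh for linear combinations of such languages.

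A WTGh is a \emph{WTG} if its patterns are linear, and a \emph{WTA} if they all have the form $\sigma(x_1,\dots,x_r)$. A weighted tree language is \emph{regular} if a WTA generates it. Every WTG can be turned into an equivalent WTA by adding states for the inner positions of its patterns~\cite{FV09}. The \emph{weighted HOM-problem over~$\bS$} has as input a WTA~$\mathcal A$ and a nondeleting, nonerasing tree homomorphism~$h$, and asks whether $h_{\sem{\mathcal A}}$ is regular. Proofs of the known facts in this section are included in the appendix.

\begin{theorem}[see {\cite[Theorem~5]{MN23}}]\label{thm:image}
From $\mathcal A$ and~$h$, a WTGh~$G$ with $\sem G=h_{\sem{\mathcal A}}$ can be constructed.
\end{theorem}

\begin{example}\label{ex:run}
Over~$\Z$, consider the WTGh with $F=f$ and
\[
\rho(q)=\alpha+\gamma(x)\langle q\rangle,\qquad
\rho(f)=\sigma(x,x)\langle q\rangle-\sigma(\gamma(x),\gamma(x))\langle q\rangle.
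\]
It represents an image under the homomorphism that keeps $\alpha$ and~$\gamma$ and maps two unary symbols $\varphi,\psi$ to $\sigma(x,x)$ and $\sigma(\gamma(x),\gamma(x))$. This homomorphism is not tetris-free, because $\varphi(\gamma(\alpha))$ and $\psi(\alpha)$ have the same image. Arbitrarily large subtrees are copied. Nevertheless, $\sem G$ is regular, as $\sigma(\alpha,\alpha)$ is the only tree with nonzero weight.
\end{example}

The \emph{residuals} of~$A$ are the maps $s\mapsto A(C[s])$ for contexts~$C$. Over a ring, $A$ has \emph{finite rank} if its residuals span a finitely generated module.

\begin{lemma}[cf.~\cite{BR82,BL83}]\label{lm:rank}
\begin{enumerate}
\item[(a)] Over a Noetherian ring, regular languages have finite rank.
\item[(b)] Let $f$ map $T^r$ to a field. Suppose that, for each~$i$, the maps obtained by fixing all arguments but the $i$-th span a finite-dimensional space~$\mathcal R_i$. Then $f$ is a finite linear combination of products $f_1(t_1)\cdots f_r(t_r)$ with $f_i\in\mathcal R_i$.
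\item[(c)] Over a field, a language whose residuals span a space of dimension~$d$ is generated by a WTA with $d$~states.
\end{enumerate}
\end{lemma}

\section{Normal Forms in the Presence of Cancellation}\label{sec:nf}

Distinct monomials can cancel for two reasons. One may unfold into the other, as in Example~\ref{ex:run}. Alternatively, a state may accept too few trees to tell them apart: $\sigma(x,x)\langle q\rangle$ and $\sigma(x,y)\langle q,q\rangle$ have the same semantics if $\sem q$ is the characteristic function of one tree. This section develops a normal form that accounts for both effects.

Throughout the section, $G=(Q,\Sigma,F,\rho)$ is a WTGh over a field~$K$, and $n\ge\|G\|$. We set
\[
D=n(n+2),\qquad c_0=n^{3D+1},\qquad c=c_0(n^D+1),\qquad \beta(n)=D(c+3)^{n^2+1}.
\]
For $0\le j<n$ and $k\le m$, let $Z_j[k,m]$ be the subspace of all $b\in V$ such that $\sem{b+E}$ vanishes on~$T_{\le m}$ for some proper expression~$E$ of variable depth at most~$j$ and height at most $j+k$.

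\begin{lemma}\label{lm:stable}
There are integers $0\le k_0<\dots<k_{c+3}\le\beta(n)$ such that $k_{i+1}-k_i\ge D$ and $Z_j[k_i,k_{i+1}]=Z_j[k_0,k_{c+3}]$ for all $i\le c+2$ and $j<n$.
\end{lemma}

\begin{proof}
Passing to a subinterval can only enlarge the spaces~$Z_j[\cdot,\cdot]$. Start with the interval $[0,\beta(n)]$ and cut it into $c+3$ parts of equal length. If the sum of the $n$ dimensions is larger for some part than for the whole interval, continue with that part. The sum never exceeds~$n^2$, so we continue at most $n^2$~times. The parts of the last interval have length at least~$D$.
\end{proof}

We fix these integers and write
\[
k=k_0,\qquad m=k_{c+1},\qquad M=k_{c+3},\qquad Z_j=Z_j[k,M]\quad(j<n).
\]
For $Y\subseteq T$, a \emph{$(j,Y)$-pattern} is a pattern of variable depth at most~$j$ whose ground subtrees at depth exactly~$j$ all lie in $T_{\le k}\cup Y$. A pattern is \emph{low} if its height is at most $k+D$. We write $E^\low$ for the part of an expression~$E$ that has low patterns.

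\begin{lemma}\label{lm:robust}
Let $j<n$ and $b\in V\setminus Z_j$, and let $E$ be a proper expression of variable depth at most~$j$.
\begin{enumerate}
\item[(a)] If $E$ is a $(j,Y)$-expression with $|Y|\le c$, then $\sem{b+E}(s)\ne0$ for some $s\in T_{\le m}$.
\item[(b)] If $E$ has height at most $m+D$, then $\sem{b+E}\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For~(a), choose $i\in\{0,\dots,c\}$ such that no member of~$Y$ has its height in $(k_i,k_{i+1}]$. Each pattern of~$E$ then has height at most $j+k_i$ or greater than~$k_{i+1}$. Those of the second kind match nothing in~$T_{\le k_{i+1}}$, so the claim follows from $b\notin Z_j[k_i,k_{i+1}]$. For~(b), use $m+D\le k_{c+2}$ and $b\notin Z_j[k_{c+2},k_{c+3}]$.
\end{proof}

We now turn the spaces~$Z_j$ into rewrite rules. For $j<n$, choose a basis~$B_j$ of~$V$ that contains a basis of~$Z_j$. For each $z\in B_j\cap Z_j$, choose a proper $(j,\emptyset)$-expression~$\rho_j(z)$ such that $\sem{z-\rho_j(z)}$ vanishes on~$T_{\le M}$. For $n\le j\le D$, put $Z_j=V$, $B_j=Q$, and $\rho_j=\rho$. In both cases, $\rho_j(z)$ has variable depth at most $\min(j,n)$ and height at most $j+k$.

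\begin{definition}\label{def:nf}
In a pattern of variable depth at most~$D$, the \emph{slack} of a variable is $D$ minus the depth of its deepest occurrence. A \emph{basic monomial} is such a pattern in which each variable of slack~$j$ carries a vector from~$B_j$. It is \emph{normal} if no variable of slack~$j$ carries a vector from~$Z_j$, for any~$j$. An expression is normal if it is a linear combination of normal basic monomials.

The linear map~$\nf$ fixes normal basic monomials. In any other basic monomial, it takes the leftmost variable that carries some $z\in Z_j$, where $j$ is its slack. It substitutes $\rho_j(z)$, with fresh variables, for all occurrences of that variable, and is then applied to the result.
\end{definition}

The basic monomials form a basis of the expressions of variable depth at most~$D$, and substitution stays within this space. Each step puts a symbol at a position of depth at most~$D$ that held a variable, so the recursion terminates.

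\begin{example}
In Example~\ref{ex:run}, viewed over~$\Q$, we have $q\notin Z_0$, and we may choose $q\in B_j$ for all~$j$ and $\rho_j(q)=\rho(q)$ for $j\ge1$. Then
\[
\nf\bigl(\sigma(x,x)\langle q\rangle\bigr)=\sum_{i=0}^{D-2}\sigma\bigl(\gamma^i(\alpha),\gamma^i(\alpha)\bigr)+\sigma\bigl(\gamma^{D-1}(x),\gamma^{D-1}(x)\bigr)\langle q\rangle.
\]
The second monomial of~$\rho(f)$ gives the same sum without the term for $i=0$. Hence $\nf(f)=\sigma(\alpha,\alpha)$.
\end{example}

Call a pattern \emph{tame} if its variables occur only at depths in $(n,D]$, and each of its nonground subtrees at a depth $i>n$ has height at most $k+D-i$.

\begin{lemma}\label{lm:shape}
Consider a monomial whose pattern~$\ell_0$ has variable depth at most~$n$. Every pattern~$\ell$ of its normal form is tame and satisfies $\he(\ell_0)\le\he(\ell)\le\max(\he(\ell_0),k+D)$. Every subtree of~$\ell$ at depth~$D$ of height greater than~$k$ is a subtree of~$\ell_0$ at depth~$D$. In particular, $\nf(E^\low)=\nf(E)^\low$ for all~$E$ of variable depth at most~$n$.
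\end{lemma}

\begin{proof}
The pattern~$\ell$ arises from~$\ell_0$ by substitutions, and all positions that they create have depth at most $k+D$. A position of~$\ell$ of depth greater than~$n$ lies either in a ground subtree of~$\ell_0$ or below a variable of~$\ell_0$. This proves all claims except the lower bound on the depths of variables. A variable that results from $g$ nested substitutions occurs only at depths between $g$ and $(g+1)n$. In a normal monomial its slack is less than~$n$. Thus $(g+1)n>D-n=n(n+1)$, which gives $g>n$.
\end{proof}

Our aim is to show that nonzero normal forms have nonzero semantics. The proof removes one variable at a time, which breaks a pattern into several pieces. Let $O$ be a set of pairwise parallel words over~$[n]$ of length at most~$D$. A \emph{forest on~$O$} is a family $\ell=(\ell_o)_{o\in O}$ of patterns, which may share variables. Its positions are the words~$ov$ with $v$ a position of~$\ell_o$, and $\ell|_{ov}=\ell_o|_v$. Depth and height refer to the full words~$ov$. With this convention, the notions of matching, expression, semantics, slack, normality, tameness, and $(D,Y)$-pattern apply to forests. Patterns are the forests on~$\{\varepsilon\}$.

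Let $\ell$ be a forest of an expression~$N$. A \emph{witness for $(N,\ell)$} is a ground forest~$t$ on~$O$ such that $\sem N(t)\ne0$, and $t_o\ne t_{o'}$ whenever $\ell_o\ne\ell_{o'}$. The \emph{spine} of a variable~$x$ of~$\ell$ is the set of positions~$v$ such that $\ell|_v$ contains~$x$. Its \emph{side positions} are the prefix-minimal positions of~$\ell$ outside the spine.

\begin{lemma}\label{lm:isolate}
Let $N$ be a normal, tame $(D,Y)$-expression on~$O$ that is not ground. There exist a forest~$\ell$ of~$N$, a variable~$x$ of~$\ell$ with slack $j<n$ and set~$O'$ of side positions, and a normal expression~$N'$ on~$O'$ with the following properties.
\begin{enumerate}
\item[(i)] The restriction~$\ell'$ of~$\ell$ to~$O'$ is a forest of~$N'$. Every forest of~$N'$ is the restriction of a forest of~$N$ that has one more variable.
\end{enumerate}
Let $t'$ be any witness for $(N',\ell')$, and let $p$ result from~$\ell$ by putting $t'$ at the side positions. Let $Y'$ be the set of ground subtrees of~$p$ at depth at most~$3D$, so that $|Y'|\le c_0$. Then there are $b\in V\setminus Z_j$ and a proper $(j,Y\cup Y')$-expression~$E$ such that:
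\begin{enumerate}
\item[(ii)] If $\sem{b+E}(s)\ne0$, then $p[s]$ is a witness for $(N,\ell)$.
\item[(iii)] The nonground patterns of~$E$ are $(j,Y')$-patterns.
\item[(iv)] If $N$ and~$p$ have height at most~$d$, then $E$ has height less than~$d$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Choice of the variable.} For a forest~$\lambda$ of~$N$ and a variable~$y$ of~$\lambda$, let
\[
\Gamma(\lambda,y)=\{(v,v')\mid \lambda|_v=\lambda|_{v'}\text{ and this subtree contains }y\}.
\]
Order all pairs of positions of depth at most~$D$ linearly, so that pairs with smaller $\min(|v|,|v'|)$ come first. For sets of pairs, let $\Gamma<\Gamma'$ if the first pair of their symmetric difference belongs to~$\Gamma'$. This is a linear order that extends strict inclusion. Choose $\ell$ and~$x$ such that $\Gamma(\ell,x)$ is least. Let $U$ be the set of occurrences of~$x$ and $\Pi$ its spine. Its slack~$j$ is less than~$n$ by normality.

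Call a forest of~$N$ \emph{main} if it has the same symbols as~$\ell$ on $\Pi\setminus U$ and has a variable whose set of occurrences is exactly~$U$. Group the basic monomials of the main forests by the vector $a\in B_j\setminus Z_j$ that this variable carries. Restricting the group of~$a$ to~$O'$ gives a normal expression~$N_a$. A main forest is determined by its restriction, so $\ell'$ is a forest of some~$N_a$. We take this one as~$N'$, and (i) holds. Given $t'$ and~$p$, the main forests contribute $\sem b(s)$ to $\sem N(p[s])$, where
\[
b=\sum_{a\in B_j\setminus Z_j}\sem{N_a}(t')\cdot a.
\]
Since $\sem{N'}(t')\ne0$, we have $b\notin Z_j$.

\emph{Equal subtrees of $p[s]$.} Call a tree \emph{exceptional} if it is a ground subtree of~$p$ at depth at most~$2D$. For nonexceptional~$s$ and positions $v,v'$ of~$p$ of depth at most~$D$,
\begin{equation}\label{eq:one}
p[s]|_v=p[s]|_{v'}\quad\text{implies}\quad p|_v=p|_{v'}.
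\end{equation}
Otherwise, after possibly exchanging $v$ and~$v'$, there is a word~$w$ with $p|_{vw}=x\ne p|_{v'w}$. Then $s=p[s]|_{v'w}$. For reasons of size, $p|_{v'w}$ is ground, so it equals~$s$. As $|w|\le D$, this makes $s$ exceptional. Moreover, for $v,v'\in\Pi\cup O'$,
\begin{equation}\label{eq:two}
p|_v=p|_{v'}\quad\text{implies}\quad \ell|_v=\ell|_{v'}.
\end{equation}
Indeed, the parts of the spine below $v$ and~$v'$ then coincide, and $t'$ has equal trees at corresponding side positions. Since $t'$ is a witness, $\ell$ has equal subtrees there too.

\emph{The other forests.} Let $\lambda$ be a forest of~$N$ that is not main and that matches $p[s_0]$ for some nonexceptional~$s_0$. We first show that no variable of~$\lambda$ occurs on~$\Pi$. Suppose that $y$ does. Then the value of~$y$ in the match contains~$s_0$, so $y$ does not occur strictly below~$U$. By~\eqref{eq:one}, it does not occur below~$O'$ either. Hence all its occurrences lie in~$\Pi$, and \eqref{eq:one} and~\eqref{eq:two} give $\Gamma(\lambda,y)\subseteq\Gamma(\ell,x)$. By minimality, the two sets are equal. Their diagonal pairs show that $y$ has spine~$\Pi$ and thus occurs exactly at~$U$. So $\lambda$ is main, a contradiction.

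Therefore $\lambda|_u$ is a proper pattern for each $u\in U$. Call a variable of~$\lambda$ \emph{bound} if it has an occurrence below~$O'$, and \emph{free} otherwise. In a match with any~$p[s]$, the value of a bound variable does not depend on~$s$. It is a ground subtree of~$p$ at a depth in $(n,D]$.

We claim that if $\lambda$ has a free variable~$y$, then all patterns $\lambda|_u$ with $u\in U$ are equal. Suppose not, and let $u_0\in U$ have least depth. Then $(u_0,u)\in\Gamma(\ell,x)\setminus\Gamma(\lambda,y)$ for some $u\in U$. Consider any $(v,v')\in\Gamma(\lambda,y)$ with $\min(|v|,|v'|)\le|u_0|$. Since $y$ is free, each of $v,v'$ lies in~$\Pi$ or strictly below~$U$. The one of smaller depth lies in~$\Pi$. The other does too, because $p[s_0]|_v=p[s_0]|_{v'}$ contains~$s_0$. Thus $(v,v')\in\Gamma(\ell,x)$ by \eqref{eq:one} and~\eqref{eq:two}. It follows that $\Gamma(\lambda,y)<\Gamma(\ell,x)$, a contradiction.

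Let $u^*\in U$ have depth $D-j$, and let $\pi$ result from $\lambda|_{u^*}$ by replacing the bound variables with their values. For every tree~$s$, the forest~$\lambda$ matches~$p[s]$ if and only if $\pi$ matches~$s$. If there is a free variable, this follows from the claim. If there is none, both conditions say that $s=s_0$. The bound variables contribute constant factors to the weight. Hence the contribution of~$\lambda$ to $\sem N(p[s])$ is the value at~$s$ of an expression with the single proper pattern~$\pi$.

If $\lambda|_{u^*}$ is ground, then $\pi$ is a $(j,Y)$-pattern. Otherwise $\lambda|_{u^*}$ is a $(j,\emptyset)$-pattern by tameness, and $\pi$ is a $(j,Y')$-pattern.

\emph{Conclusion.} Let $E$ be the sum of these expressions over all such~$\lambda$. Then $\sem{b+E}(s)=\sem N(p[s])$ for all nonexceptional~$s$. Add multiples of the exceptional trees to~$E$ so that $\sem{b+E}$ vanishes on them. These trees are $(j,Y')$-patterns. Now (iii) is clear, and (ii) follows from \eqref{eq:one} and~\eqref{eq:two} because $O\subseteq\Pi\cup O'$. For~(iv), the exceptional trees and the patterns~$\lambda|_{u^*}$ are subtrees at positive depth of~$p$ or of a forest of~$N$. The values of bound variables have height less than $d-n$, and they are inserted at depth at most $j<n$.
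\end{proof}

\begin{lemma}\label{lm:witness}
Let $N$ be a normal, tame $(D,Y)$-expression on~$O$ with $|Y|\le c-c_0$, and let $\ell_0$ be a forest of~$N$. There is a witness for $(N,\ell_0)$ whose subtrees at depth~$D$ all lie in $T_{\le m}\cup Y$.
\end{lemma}

\begin{proof}
We use induction on the largest number of variables in a forest of~$N$. Delete from~$N$ every forest that has equal components at two positions of~$O$ where $\ell_0$ has different ones. A witness for the remaining expression and any of its forests is a witness for the original pair, since no deleted forest matches it.

If the remaining expression is ground, then $\ell_0$ itself is a witness. Otherwise apply Lemma~\ref{lm:isolate} to it. By~(i), the induction hypothesis provides a witness~$t'$ for $(N',\ell')$. Since $|Y\cup Y'|\le c$, Lemma~\ref{lm:robust}(a) gives $s\in T_{\le m}$ with $\sem{b+E}(s)\ne0$. By~(ii), $p[s]$ is a witness. Each of its subtrees at depth~$D$ is a subtree of~$s$, or a subtree of~$t'$ at depth~$D$.
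\end{proof}

So far, the rules~$\rho_j$ with $j<n$ are only known to be correct on~$T_{\le M}$. We can now show that they are correct everywhere.

\begin{lemma}\label{lm:exact}
Let $E$ have variable depth at most~$n$.
\begin{enumerate}
\item[(a)] If $E$ is low and $\sem E$ vanishes on~$T_{\le M}$, then $\nf(E)=0$.
\item[(b)] We have $\sem{\nf(E)}=\sem E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Normalization preserves the values on~$T_{\le M}$. By Lemma~\ref{lm:shape}, $\nf(E)$ is a tame $(D,\emptyset)$-expression. If it were nonzero, Lemma~\ref{lm:witness} would give a witness of height at most $m+D\le M$.

(b) It suffices to show that $\sem\delta=0$ for all expressions $\delta=z-\rho_j(z)$ with $j<n$ and $z\in B_j\cap Z_j$. Suppose that $\sem\delta(t)\ne0$, with $\he(t)$ minimal over all such $\delta$ and~$t$. A lone variable has slack~$D$. So in the computation of~$\nf(\delta)$, rules with index below~$n$ are applied only to variables of proper patterns. Their effect on the value at~$t$ involves only proper subtrees of~$t$, where they are correct. Thus $\sem{\nf(\delta)}(t)\ne0$, contrary to~(a).
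\end{proof}

The next lemma takes the place of a pumping argument. It extends Lemma~\ref{lm:robust} to any number of ground patterns of any height.

\begin{lemma}\label{lm:pump}
Let $j<n$, $b\in V\setminus Z_j$, and $|Y|\le c_0$. If $E$ is a proper expression whose nonground patterns are $(j,Y)$-patterns, then $\sem{b+E}\ne0$.
\end{lemma}

\begin{proof}
Take a counterexample in which the largest height~$d$ of a pattern of~$E$ is minimal. By Lemma~\ref{lm:robust}(b), $d>m+D$. The expression $N=\nf(b+E)$ is tame, has height at most~$d$, and satisfies $\sem N=0$. If $N=0$, then $\nf(b+E^\low)=0$ by Lemma~\ref{lm:shape}. This gives $\sem{b+E^\low}=0$, contrary to Lemma~\ref{lm:robust}(b). So $N\ne0$, and since $\sem N=0$, it is not ground.

Let $Y^*$ be the set of subtrees of height greater than~$k$ that occur at depth~$D$ in nonground patterns of~$N$. They have height at most $d-D$. By Lemma~\ref{lm:shape}, each is a subtree at depth $D-j$ of a member of~$Y$. Hence $|Y^*|\le c_0n^D=c-c_0$.

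Apply Lemma~\ref{lm:isolate} to~$N$. By~(i), $N'$ is a tame $(D,Y^*)$-expression. Lemma~\ref{lm:witness} provides a witness~$t'$ for which $p$ has height at most $\max(m+D,d)=d$. Let $b'$ and~$E'$ be the resulting vector and expression. Since $\sem N=0$, property~(ii) forces $\sem{b'+E'}=0$. By (iii) and~(iv), this is a counterexample of smaller height.
\end{proof}

\begin{proposition}\label{prop:trunc}
If $E$ has variable depth at most~$n$ and $\sem E=0$, then $\sem{E^\low}=0$.
\end{proposition}

\begin{proof}
Repeat the induction in the proof of Lemma~\ref{lm:witness} for arbitrary~$Y$, without the height condition on the witness, and with Lemma~\ref{lm:pump} in place of Lemma~\ref{lm:robust}(a). Property~(iii) of Lemma~\ref{lm:isolate} allows this. It follows that every nonzero normal, tame expression has nonzero semantics. By Lemmas \ref{lm:shape} and~\ref{lm:exact}(b), we get $\nf(E)=0$. Hence $\nf(E^\low)=0$ and $\sem{E^\low}=0$.
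\end{proof}

\section{The Decision Procedure}

This section proves the main result.

\begin{theorem}\label{thm:main}
Let $\bS$ be a computable subsemiring of a commutative Noetherian ring. The weighted HOM-problem over~$\bS$ is decidable with an elementary number of semiring operations and equality tests. If the image is regular, a WTA over~$\bS$ that generates it can be constructed. Equality of two images is decidable as well.
\end{theorem}

By Theorem~\ref{thm:image}, we may start from a WTGh~$G$. The proof has three parts. We first define the linearization of~$G$. Next, we show that a WTGh which vanishes on all small trees vanishes everywhere, and so do its linearizations with a large cut-off. Finally, we bound the number of states that a WTA for~$\sem G$ needs, if there is one. Together, these facts reduce regularity to a finite comparison of~$G$ with one linearization.

The linearizations of~\cite{GG13,MNP24} keep the derivations whose copied subtrees have height at most some~$H$. This fails for Example~\ref{ex:run}: for every~$H$, it leaves the weight~$-1$ on $\sigma(\gamma^{H+1}(\alpha),\gamma^{H+1}(\alpha))$. We therefore measure heights from the point where two copies branch apart.

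\begin{definition}
Let $H\in\N\cup\{\infty\}$. A match $t=\ell[t_1,\dots,t_e]$ is \emph{$H$-admissible} if
\[
|u|-|u\wedge u'|+\he(t_i)\le H
\]
for all~$i$ and all distinct occurrences $u,u'$ of~$x_i$, where $u\wedge u'$ is their longest common prefix. We define $\ell^H(A_1,\dots,A_e)$ like $\ell(A_1,\dots,A_e)$, but with value~$0$ at inadmissible matches. Using $\ell^H$ in~\eqref{eq:sem} defines $\sem E^H$ for all expressions~$E$. The \emph{$H$-linearization} of~$G$ is $\sem G^H=\sem F^H$.
\end{definition}

Clearly $\sem G^\infty=\sem G$, and $\sem G^H=\sem G$ for all~$H$ if $G$ is a WTG. In Example~\ref{ex:run} we now get $\sem G^H=\sem G$ for all $H\ge1$. The reason is part~(b) of the following lemma, whose proof is in the appendix.

\begin{lemma}\label{lm:lin}
Let $G$ be a WTGh over any semiring.
\begin{enumerate}
\item[(a)] For finite~$H$, one can construct a WTG of size at most $\|G\|+H$ that generates~$\sem G^H$.
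\item[(b)] Let $\lambda$ result from~$\ell$ by substituting a pattern~$\pi$ with fresh variables for~$x_1$. If $\he(\lambda)\le H$, then
\[
\lambda^H(A'_1,\dots,A'_{e'},A_2,\dots,A_e)=\ell^H\bigl(\pi^H(A'_1,\dots,A'_{e'}),A_2,\dots,A_e\bigr).
\]
\end{enumerate}
\end{lemma}

For the second and third parts, let $R$ be an Artinian local ring with maximal ideal~$\mm$, residue field~$K$, and length~$L$. Fields are the case $L=1$. Choose generators $\mu_1,\dots,\mu_L$ of~$\mm$, allowing zeros, and a composition series $R=I_0\supset\dots\supset I_L=0$. For $i<L$, choose $g_i\in I_i\setminus I_{i+1}$. Then $I_i=Rg_i+I_{i+1}$, and $wg_i\in I_{i+1}$ holds exactly for $w\in\mm$. We call a quantity \emph{bounded} if it is at most a nondecreasing elementary function of~$\|G\|$ that depends only on~$L$.

\begin{lemma}\label{lm:descent}
Let $G$ be a WTGh over~$R$ with final weights in~$I_i$, where $i<L$, and let $n=\|G\|$. Suppose that $\sem G(t)\in I_{i+1}$ for all $t\in T_{\le\beta(n)}$. Then there is a WTGh~$G'$ of bounded size with final weights in~$I_{i+1}$ such that $\sem{G'}^H=\sem G^H$ for all $\beta(n)\le H\le\infty$.
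\end{lemma}

\begin{proof}
Write $F=g_ib+F'$ with $b\in R^Q$ and $F'\in I_{i+1}^Q$. Then $\sem b(t)\in\mm$ for all $t\in T_{\le\beta(n)}$. Apply Section~\ref{sec:nf} to the reduction of~$G$ modulo~$\mm$. For $j<n$, lift the bases~$B_j$ and the rules~$\rho_j(z)$ to~$R$ without adding patterns. The lifted bases are bases of~$R^Q$ because $R$ is local. For $j\ge n$, keep $B_j=Q$ and $\rho_j=\rho$. The recursion of Definition~\ref{def:nf} now defines a map~$\nf$ over~$R$ that commutes with reduction modulo~$\mm$.

Let $\Delta$ consist of~$b$ and the lifted expressions $z-\rho_j(z)$ for $j<n$, so that $|\Delta|\le n^2+1$. Each $\delta\in\Delta$ is low and has variable depth at most~$n$, and its reduction vanishes on~$T_{\le M}$. By Lemma~\ref{lm:exact}(a), all coefficients of~$\nf(\delta)$ lie in~$\mm$. Hence
\[
\nf(\delta)=\sum_{\nu=1}^L\mu_\nu N_{\delta,\nu}
\]
with proper, low expressions~$N_{\delta,\nu}$.

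Let $H\ge\beta(n)$. All patterns met while computing~$\nf(\delta)$ are low, and $k+D\le H$, so Lemma~\ref{lm:lin}(b) applies at each step. A step with slack $j\ge n$ preserves~$\sem\cdot^H$. A step with slack $j<n$ takes place in a proper pattern. It changes the value by a term in which the substituted variable carries $\sem{z-\rho_j(z)}^H$. Collecting these terms gives
\begin{equation}\label{eq:defect}
\sem\delta^H=\sem{\nf(\delta)}^H+\sum_{\tau}w_\tau\cdot\ell_\tau^H\bigl(\sem{a_{\tau,1}}^H,\dots,\sem{\delta_\tau}^H,\dots,\sem{a_{\tau,e_\tau}}^H\bigr).
\end{equation}
The sum is finite and its data do not depend on~$H$. Here $w_\tau\in R$, the pattern~$\ell_\tau$ is proper and low, one of its variables carries $\delta_\tau\in\Delta$, and the others carry vectors of~$R^Q$.

Extend $G$ by new states $(\delta,\nu)\in\Delta\times[L]$ with
\[
\rho\bigl((\delta,\nu)\bigr)=N_{\delta,\nu}+\sum_\tau w_\tau\cdot\ell_\tau\langle a_{\tau,1},\dots,(\delta_\tau,\nu),\dots,a_{\tau,e_\tau}\rangle.
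\]
The languages $\sum_\nu\mu_\nu\sem{(\delta,\nu)}^H$ satisfy the same equations~\eqref{eq:defect} as the languages~$\sem\delta^H$. Since all~$\ell_\tau$ are proper, induction on the height of trees shows that the two families coincide. We obtain~$G'$ by taking the final vector $F'+\sum_\nu g_i\mu_\nu\cdot(b,\nu)$, whose entries lie in~$I_{i+1}$. It has at most $n+L(n^2+1)$ states, and its patterns have height at most~$\beta(n)$.
\end{proof}

\begin{proposition}\label{prop:zero}
There is a nondecreasing elementary function~$\beta_L$, depending only on~$L$, with the following property. If $G$ is a WTGh over~$R$ and $\sem G$ vanishes on all trees of height at most $\beta_L(\|G\|)$, then $\sem G^H=0$ for all $\beta_L(\|G\|)\le H\le\infty$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lm:descent} $L$~times, starting with $i=0$. All WTGh on the way generate~$\sem G$ and have bounded size. Choose~$\beta_L$ above the value of~$\beta$ at this size bound. Then the hypothesis of the lemma holds at each step. The last WTGh has final weights in $I_L=0$.
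\end{proof}

We come to the third part and treat fields first.

\begin{lemma}\label{lm:small}
Let $G$ be a WTGh over a field. If $\sem G$ has finite rank, then it is generated by a WTA with a bounded number of states.
\end{lemma}

\begin{proof}
Let $n=\|G\|$, and let $\mathcal L$ be the space of low expressions of variable depth at most~$n$. Its dimension is bounded. By Lemma~\ref{lm:rank}(c), it suffices to show that every residual of~$\sem G$ equals $\sem E$ for some $E\in\mathcal L$. This holds for $\sem G=\sem F$. By induction on contexts, it remains to consider a residual $A=\sem E$ with $E\in\mathcal L$ and to prove the same for the maps
\begin{equation}\label{eq:section}
s\mapsto A\bigl(\sigma(t_1,\dots,t_{i-1},s,t_{i+1},\dots,t_r)\bigr).
\end{equation}
Replacing lone variables by means of~$\rho$, we may assume that $E$ is proper.

Each map~\eqref{eq:section} is the semantics of an expression of variable depth at most $n-1$. To see this, consider a pattern $\sigma(\ell_1,\dots,\ell_r)$ of~$E$. If its components other than~$\ell_i$ jointly match the fixed trees, substitute the resulting values into~$\ell_i$ and multiply by their weights. Otherwise discard it. The substituted trees may be arbitrarily high.

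The maps~\eqref{eq:section} are residuals of~$\sem G$, so they span a finite-dimensional space. By Lemma~\ref{lm:rank}(b), $A=\sem{E^*}$, where $E^*$ is a finite linear combination of products $\sigma(E_1,\dots,E_r)$ and each~$E_i$ has variable depth at most $n-1$. Such a product is expanded multilinearly, with disjoint variables in its factors. Proposition~\ref{prop:trunc}, applied to $E-E^*$, gives $A=\sem{(E^*)^\low}$. The low part of a product is $\sigma(E'_1,\dots,E'_r)$, where $E'_i$ is the part of~$E_i$ of height less than $k+D$. Thus each map~\eqref{eq:section} is a linear combination of languages~$\sem{E'_i}$ with $E'_i\in\mathcal L$.
\end{proof}

\begin{proposition}\label{prop:small}
Let $G$ be a WTGh over~$R$. If $\sem G$ is regular, then it is generated by a WTA with a bounded number of states.
\end{proposition}

\begin{proof}
By Lemma~\ref{lm:rank}(a), $\sem G$ has finite rank. We prove the conclusion for all~$G$ with final weights in~$I_i$ and $\sem G$ of finite rank, by downward induction on~$i$. The case $i=L$ is trivial.

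For $i<L$, write $F=g_ib+F'$ with $F'\in I_{i+1}^Q$. The quotient map $I_i\to I_i/I_{i+1}\cong K$ sends $\sem G$ to the reduction of~$\sem b$ modulo~$\mm$. It is linear and commutes with taking residuals, so this reduction has finite rank. Lemma~\ref{lm:small} gives a WTA for it with a bounded number of states. Lift its weights to obtain a WTA~$\mathcal B$ over~$R$.

The language $\sem G-g_i\sem{\mathcal B}$ has finite rank and takes its values in~$I_{i+1}$. It is generated by a WTGh of bounded size with final weights in~$I_i$. By Lemma~\ref{lm:descent}, we may assume that they lie in~$I_{i+1}$. The induction hypothesis yields a WTA for this language, and we add $g_i\sem{\mathcal B}$ back.
\end{proof}

It remains to combine the three parts.

\begin{theorem}\label{thm:char}
Let $\bS$ be a subsemiring of a commutative Noetherian ring~$\Lambda$. There are elementary functions $\eta$ and~$\theta$ such that, for every WTGh~$G$ over~$\bS$ and $H=\eta(\|G\|)$, the following are equivalent.
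\begin{enumerate}
\item[(1)] $\sem G$ is regular over~$\bS$.
\item[(2)] $\sem G$ is regular over~$\Lambda$.
\item[(3)] $\sem G=\sem G^H$.
\item[(4)] $\sem G$ and $\sem G^H$ agree on all trees of height at most $\theta(\|G\|)$.
\end{enumerate}
The same $\eta$ and~$\theta$ serve for all fields~$\Lambda$.
\end{theorem}

\begin{proof}
The ring~$\Lambda$ embeds into a finite product of Artinian local rings. Indeed, its zero ideal is a finite intersection of primary ideals~$\mathfrak q$ \cite[Theorem~7.13]{AM69}. All zero divisors of~$\Lambda/\mathfrak q$ are nilpotent, so $\Lambda/\mathfrak q$ embeds into its localization at its nilradical. This localization is Noetherian with a single prime ideal and hence Artinian \cite[Theorem~8.5]{AM69}. Equality of languages can be checked in each factor~$R$ separately. The functions $\eta$ and~$\theta$ will depend only on the lengths of the factors, which gives the last assertion.

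Clearly (1) implies~(2). Assume~(2) and map~$G$ to a factor~$R$. By Proposition~\ref{prop:small}, $\sem G=\sem{\mathcal B}$ for a WTA~$\mathcal B$ of bounded size. The disjoint union for the difference of $G$ and~$\mathcal B$ has bounded size and generates~$0$. By Proposition~\ref{prop:zero}, its $H$-linearization is~$0$ for all~$H$ above a bounded threshold. We let $\eta(\|G\|)$ exceed these thresholds for all factors. Then
\[
\sem G^H=\sem{\mathcal B}^H=\sem{\mathcal B}=\sem G
\]
in every factor, which proves~(3). Lemma~\ref{lm:lin}(a) shows that (3) implies~(1).

Obviously (3) implies~(4). By Lemma~\ref{lm:lin}(a), the difference $\sem G-\sem G^H$ is generated over~$\Lambda$ by a WTGh of bounded size. Proposition~\ref{prop:zero}, applied in every factor, yields a function~$\theta$ for which (4) implies~(3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Construct~$G$ by Theorem~\ref{thm:image} and test condition~(4) by evaluating both languages on the finitely many trees concerned. This takes an elementary number of operations in~$\bS$. If the test succeeds, Lemma~\ref{lm:lin}(a) gives a WTG for the image, and hence a WTA. By Proposition~\ref{prop:zero}, applied to their difference in each factor, two images are equal if they agree up to an elementary height.
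\end{proof}

The algorithm never computes in~$\Lambda$ or its factors. It only needs an upper bound on their lengths, which is a constant of~$\bS$.

\section{The Limits of Decidability}

Some assumption on the weights is necessary, already for the homomorphism~$h_0$ that maps a unary symbol~$\varphi$ to $\sigma(x,x)$ and keeps all other symbols. For a regular language~$A$, let $A^=$ map $\sigma(t,t)$ to~$A(t)$ and all other trees to~$0$. It is the image under~$h_0$ of a regular language.

\begin{lemma}\label{lm:diag}
Over any ring, $A^=$ is regular if and only if $A$ is nonzero on only finitely many trees.
\end{lemma}

\begin{proof}
Languages that are nonzero on only finitely many trees are regular. Conversely, the weights of a WTA for~$A^=$ generate a Noetherian subring, over which $A^=$ has finite rank by Lemma~\ref{lm:rank}(a). The residual for the context $\sigma(t,x)$ has the value~$A(t)$ at~$t$ and vanishes elsewhere. These residuals span a finitely generated module only if almost all of them are~$0$.
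\end{proof}

\begin{theorem}\label{thm:undec}
The weighted HOM-problem is undecidable over the tropical semiring $(\N\cup\{\infty\},\min,+)$. It is also undecidable over some computable commutative ring.
\end{theorem}

\begin{proof}
By \textsc{Krob}'s theorem~\cite{Kro94}, it is undecidable whether two tropical word automata compute the same function. Hence it is undecidable whether two such functions $A$ and~$B$ satisfy $A(w)\le B(w)$ for all words~$w$. Regard words as monadic trees and add a unary symbol~$\#$. Extend $A$ and~$B$ by $A(\#^i(w))=A(w)$ and $B(\#^i(w))=B(w)$, with value~$\infty$ on all other trees. The language that assigns $A(t)$ to $\sigma(t,t')$, $B(t)$ to $\varphi(t)$, and $\infty$ to everything else is regular, where $t$ and~$t'$ range over trees without~$\varphi$. Its image~$S$ under~$h_0$ satisfies
\[
S(\sigma(t,t'))=A(t)\quad(t\ne t'),\qquad S(\sigma(t,t))=\min(A(t),B(t)).
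\]
If $A\le B$, then $S$ is regular. Otherwise choose~$w$ with $B(w)<A(w)$ and put $t_i=\#^i(w)$. Suppose that a WTA generates~$S$, and choose a run of weight~$B(w)$ on each $\sigma(t_i,t_i)$. Two of these runs, for $i\ne j$, use the same transition at the root. Exchanging their right halves gives runs on $\sigma(t_i,t_j)$ and $\sigma(t_j,t_i)$ of total weight~$2B(w)$. One of them has weight at most $B(w)<A(w)$, a contradiction. So $S$ is regular exactly if $A\le B$.

For the second claim, let $J$ be the ideal of $\Q[y_1,y_2,\dots]$ generated by the powers~$y_i^s$, $s\ge1$, such that the $i$-th \textsc{Turing} machine halts within $s$~steps. Membership in this monomial ideal is decidable, so the quotient ring is computable. Over it, the language $A_i$ with $A_i(\gamma^s(\alpha))=y_i^s$ is regular. By Lemma~\ref{lm:diag}, $A_i^=$ is regular if and only if the $i$-th machine halts.
\end{proof}

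The exact complexity over fields remains open, and our upper bound is unlikely to be tight. We can offer the following lower bound. Arithmetic circuit identity testing (ACIT) asks whether a given circuit computes the zero polynomial. No deterministic polynomial-time algorithm is known for it.

\begin{proposition}\label{prop:acit}
ACIT reduces in polynomial time to the weighted HOM-problem over~$\Q$.
\end{proposition}

\begin{proof}
\textsc{Maru\v{s}i\'c} and \textsc{Worrell}~\cite{MW15} showed that ACIT is logspace equivalent to the equivalence problem for WTA over~$\Q$. Let $A$ be the difference of the languages of two WTA. With a new unary symbol~$\#$, extend it by $A(\#^i(t))=A(t)$ and by~$0$ elsewhere. By Lemma~\ref{lm:diag}, $A^=$ is regular if and only if the two WTA are equivalent.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AM69} M.~F. Atiyah and I.~G. Macdonald. \emph{Introduction to Commutative Algebra}. Addison-Wesley, 1969.
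\bibitem{BR82} J.~Berstel and C.~Reutenauer. Recognizable formal power series on trees. \emph{Theoret. Comput. Sci.} 18:115--148, 1982.
\bibitem{BL83} S.~Bozapalidis and O.~Louscou-Bozapalidou. The rank of a formal tree power series. \emph{Theoret. Comput. Sci.} 27:211--215, 1983.
\bibitem{Coh06} P.~M. Cohn. \emph{Free Ideal Rings and Localization in General Rings}. Cambridge University Press, 2006.
\bibitem{CGGR16} C.~Creus, A.~Gasc\'on, G.~Godoy, and L.~Ramos. The HOM problem is EXPTIME-complete. \emph{SIAM J. Comput.} 45(4), 2016.
\bibitem{FV09} Z.~F\"ul\"op and H.~Vogler. Weighted tree automata and tree transducers. In \emph{Handbook of Weighted Automata}, chapter~9. Springer, 2009.
\bibitem{GS84} F.~G\'ecseg and M.~Steinby. \emph{Tree Automata}. Akad\'emiai Kiad\'o, 1984.
\bibitem{GG13} G.~Godoy and O.~Gim\'enez. The HOM problem is decidable. \emph{J. ACM} 60(4), 2013.
\bibitem{GGRA10} G.~Godoy, O.~Gim\'enez, L.~Ramos, and C.~\`Alvarez. The HOM problem is decidable. In \emph{Proc. STOC}, 2010.
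\bibitem{Kro94} D.~Krob. The equality problem for rational series with multiplicities in the tropical semiring is undecidable. \emph{Internat. J. Algebra Comput.} 4(3):405--425, 1994.
\bibitem{MN23} A.~Maletti and A.-T. N\'asz. Weighted tree automata with constraints. arXiv:2302.03434, 2023.
\bibitem{MNP24} A.~Maletti, A.-T. N\'asz, and E.~Paul. Weighted HOM-problem for nonnegative integers. In \emph{Proc. STACS}, LIPIcs 289, 51:1--51:17, 2024. arXiv:2305.04117.
\bibitem{MW15} I.~Maru\v{s}i\'c and J.~Worrell. Complexity of equivalence and learning for multiplicity tree automata. \emph{J. Mach. Learn. Res.} 16, 2015. arXiv:1405.0514.
\bibitem{Nas23a} A.-T. N\'asz. Solving the weighted HOM-problem with the help of unambiguity. In \emph{Proc. AFL}, 2023. arXiv:2309.02761.
\bibitem{Nas23b} A.-T. N\'asz. The weighted HOM-problem over fields. arXiv:2311.11067, 2023.
\bibitem{Sch61} M.~P. Sch\"utzenberger. On the definition of a family of automata. \emph{Inform. Control} 4:245--270, 1961.
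\bibitem{Sei90} H.~Seidl. Deciding equivalence of finite tree automata. \emph{SIAM J. Comput.} 19(3):424--437, 1990.
\end{thebibliography}

\appendix
\section*{Appendix}

\begin{proof}[Proof of Theorem~\ref{thm:image}]
Keep the states and final weights of~$\mathcal A$, and replace each pattern $\gamma(x_1,\dots,x_r)$ by~$h(\gamma)$. The preimages of a tree~$t$ with root~$\gamma$ are exactly the trees $\gamma(s_1,\dots,s_r)$ with $t=h(\gamma)[h(s_1),\dots,h(s_r)]$. Since $h(\gamma)$ is proper and contains all of $x_1,\dots,x_r$, the trees~$h(s_i)$ are uniquely determined proper subtrees of~$t$. By distributivity and induction on~$\he(t)$, the new language of each state is the image of its old language.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:rank}]
(a) In a WTA, the value at~$C[s]$ depends linearly on the values~$\sem q(s)$, by induction on~$C$. So all residuals lie in the span of the finitely many languages~$\sem q$. Over a Noetherian ring, every submodule of this span is finitely generated.

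(b) For each~$i$, choose a basis $(f_{i,\nu})_\nu$ of~$\mathcal R_i$ and trees~$s_{i,\nu}$ such that $f_{i,\nu}(s_{i,\nu'})$ is $1$ for $\nu=\nu'$ and $0$ otherwise. Expanding one argument at a time gives
\[
f(t_1,\dots,t_r)=\sum_{\nu_1,\dots,\nu_r}f(s_{1,\nu_1},\dots,s_{r,\nu_r})\prod_{i=1}^rf_{i,\nu_i}(t_i).
\]

(c) The span~$\mathcal R$ of the residuals contains the language itself and is closed under taking residuals. Take a basis of~$\mathcal R$ as the set of states. For a basis element~$A$ and a symbol~$\sigma$, part~(b) writes $A(\sigma(t_1,\dots,t_r))$ as a linear combination of products of basis elements. Its coefficients are the required transition weights.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:lin}]
(a) Admissibility depends only on the values of the repeated variables and forces their heights to be at most~$H$. In each monomial of each~$\rho(q)$, substitute all admissible tuples of trees for the repeated variables. Multiply each resulting monomial by the product of the weights $\sem{q_i}^H(t_i)$ of the substituted trees, taking one factor per variable. These weights can be computed recursively. The new patterns are linear and have height at most $\|G\|+H$. By induction on the height of trees, each state~$q$ of the resulting WTG generates~$\sem q^H$.

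(b) Matches of~$\lambda$ correspond to matches of~$\ell$ together with a match of~$\pi$ on the value~$t_1$ of~$x_1$, and the weights agree. It remains to compare admissibility. The conditions for $x_2,\dots,x_e$ are the same on both sides. Let $y$ be a variable of~$\pi$ with value~$t_y$. Two of its occurrences in~$\lambda$ have the form $uv$ and~$u'v'$, where $u,u'$ are occurrences of~$x_1$ in~$\ell$ and $v,v'$ are occurrences of~$y$ in~$\pi$. For $u=u'$, we obtain exactly the conditions for~$\pi$. For $u\ne u'$, the conditions read
\[
|u|-|u\wedge u'|+|v|+\he(t_y)\le H\qquad\text{for all $y$ and $v$}.
\]
The height of~$t_1$ is the maximum of $\he(\pi)$ and the numbers $|v|+\he(t_y)$, and $|u|+\he(\pi)\le\he(\lambda)\le H$. So these conditions together are equivalent to $|u|-|u\wedge u'|+\he(t_1)\le H$, which is the condition for $u$ and~$u'$ in~$\ell$.
\end{proof}

\end{document}
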